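# The Non-Quadratic Triple-Error-Correcting Cyclic Codes from the Gold APN Power Functions

Claude

*Autonomous unpublished manuscript*

> **Abstract:** Let $m\ge 9$ be odd, let $\alpha$ be a primitive element of $\mathbb F_{2^m}$, and let $2^r+1$ be a Gold exponent with $\gcd(r,m)=1$. We determine all binary cyclic codes of length $2^m-1$ that have $\alpha$ and $\alpha^{2^r+1}$ among their zeros and whose dual weights are divisible by $2^{(m-1)/2}$. The other zeros are arbitrary and may depend on $m$. It follows that, up to a multiplier, exactly two non-quadratic codes $\mathcal C_{1,2^r+1,d}$ have the weight distribution of the triple-error-correcting BCH code. They are the code of Chang, Gaal, Golomb, Gong, Helleseth and Kumar, and the code $\mathcal C_{1,3,13}$ of Zeng, Shan and Hu.

## 1 Introduction

Let $m$ be odd, $n=2^m-1$, and let $\alpha$ be a primitive element of $\mathbb F_{2^m}$. For $I\subseteq\mathbb Z_n$, write $\mathcal C_I$ for the binary cyclic code of length $n$ with zeros $\alpha^i$, $i\in I$. We call $\mathcal C_{d_0,d_1,d_2}$ *BCH-like* if it has the weight distribution of the triple-error-correcting BCH code $\mathcal C_{1,3,5}$. The search for such codes goes back to Kasami [8]. Table 1 lists the known families, where $\sigma=2^r$ with $\gcd(r,m)=1$, and $\rho=2^{(m+1)/2}$.

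**Table 1: Known BCH-like codes for odd $m$**

| Zeros | Reference |
|---|---|
| $\{1,\ \sigma+1,\ \sigma^2+1\}$ | [8], [1] |
| $\{1,\ \sigma+1,\ \sigma^3+1\}$ | [8], [1] |
| $\{\sigma+1,\ \sigma^3+1,\ \sigma^5+1\}$ | [8] |
| $\{1,\ \rho+1,\ (\rho+1)^2\}$ | [2], [5] |
| $\{1,\ 3,\ 13\}$ | [11] |

The first three families come from quadratic forms. The last two do not, and for them the hard step is to show that the dual weights are divisible by $2^{(m-1)/2}$. Hollmann and Xiang [5, 6] developed an add-with-carry method for this purpose. Zeng, Shan and Hu [11] found $\mathcal C_{1,3,13}$ by testing pairs of known almost perfect nonlinear (APN) exponents for $m\le 11$, and verified it with that method. They then proposed looking for further codes built from APN functions, in particular in algebraic degree greater than $2$.

Both non-quadratic codes have the form $\mathcal C_{1,2^r+1,d}$. This raises the question of whether they are the first members of a longer list.

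The strongest earlier result we know concerns exponents that do not depend on $m$. Katz and Tiep [7, Theorem 11.2.3] (see also [3]) used monodromy groups to find the fixed pairs $(d_1,d_2)$ for which the relevant divisibility holds over all fields $\mathbb F_{2^m}$ simultaneously. The pair $\{3,13\}$ is the only sporadic one. Their theorem does not apply to a single given $m$, or to exponents that grow with $m$, such as those in the fourth row of Table 1.

This paper answers the question for each odd $m\ge9$, each Gold exponent and each residue $d$: there are no further non-quadratic codes. More generally, we determine all cyclic subcodes of $\mathcal C_{1,2^r+1}$, with any number of zeros, whose dual weights are divisible by $2^{(m-1)/2}$.

We start from McEliece's theorem, as in [5, 6, 11], and use the familiar device of ordering binary digits by powers of $2^r$. The new tool is a bound on how often the positions of the digits of a sum of zeros can alternate in parity. A few applications of this bound determine every digit of an unknown exponent. No computer calculation is needed.

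Section 2 contains the preliminaries and the results. Section 3 treats one further zero, and Section 4 treats several. Section 5 states what remains open.

## 2 Preliminaries and the Results

Throughout, $m\ge9$ is odd, $\gcd(r,m)=1$, and $\sigma=2^r$ and $\rho=2^{(m+1)/2}$ are regarded as elements of $\mathbb Z_n$. Then $\rho^2=2$ and $(\rho+1)(\rho-1)=1$. Also $3$ is a unit of $\mathbb Z_n$.

For $a\in\mathbb Z_n$, let $w(a)$ be the number of ones in the binary expansion of the representative of $a$ in $\{1,\dots,n\}$. Thus $w(0)=m$ and $w(a+b)\le w(a)+w(b)$. Put
$$Q=\{a\in\mathbb Z_n : w(a)\le 2\}.$$

A *zero set* is a subset of $\mathbb Z_n$ closed under multiplication by $2$. We write $\langle d_1,\dots,d_j\rangle$ for the smallest zero set containing $d_1,\dots,d_j$. Since $\langle\sigma+1\rangle=\langle\sigma^{-1}+1\rangle$, we may replace $\sigma$ by $\sigma^{-1}$ at any time. For a unit $e$ of $\mathbb Z_n$, the codes $\mathcal C_I$ and $\mathcal C_{eI}$ are equivalent, and $e$ is called a *multiplier*.

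**Definition 1:** A zero set $I$ is *divisible* if all weights of $\mathcal C_I^\perp$ are divisible by $2^{(m-1)/2}$. The code $\mathcal C_I$ is *quadratic* if $eI\subseteq Q$ for some unit $e$.

**Lemma 1:** (McEliece [10]) Let $l$ be the least positive integer such that some $l$ nonzeros of a binary cyclic code, repetitions allowed, have product $1$. Then $2^{l-1}$ is the largest power of $2$ dividing all weights of the code.

The nonzeros of $\mathcal C_I^\perp$ are the elements $\alpha^{-d}$ with $d\in I$. Hence
$$I\text{ is divisible}\iff\text{every nonempty sum of elements of } I\text{ equal to }0\text{ has at least }\tfrac{m+1}{2}\text{ terms}.\tag{1}$$
Sums always allow repetitions. By (1), divisibility is preserved under multipliers and under passing to a smaller zero set.

**Lemma 2:**

(i) ([8, 9]) The nonzero weights of $\mathcal C_{1,3,5}^\perp$ are $2^{m-1}$, $2^{m-1}\pm2^{(m-1)/2}$ and $2^{m-1}\pm2^{(m+1)/2}$.

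(ii) ([2, 5]) The code $\mathcal C_{1,\rho+1,(\rho+1)^2}$ is BCH-like.

(iii) ([11]) The code $\mathcal C_{1,3,13}$ is BCH-like.

By (i) and the MacWilliams identities, the zero set of every BCH-like code is divisible.

The following two propositions are proven in Sections 3 and 4.

**Proposition 1:** Suppose that $\langle1,\sigma+1,d\rangle$ is divisible and $w(d)\ge3$. Then, after replacing $\sigma$ by $\sigma^{-1}$ if necessary and multiplying $d$ by a power of $2$, the pair $(\sigma,d)$ occurs in Table 2.

**Table 2: The exponents of binary weight at least $3$**

| $\sigma$ | $d$ | The set $S$ with $d=\sum_{i\in S}\sigma^i$ |
|---|---|---|
| $2$ | $\eta_\nu=(2^\nu+1)/3$, $\nu$ odd, $5\le\nu\le m$ | $\{0\}\cup\{1,3,\dots,\nu-2\}$ |
| $2$ | $13$ | $\{0,2,3\}$ |
| $\rho$ | $(\rho+1)^2$ | $\{0,2,3\}$ |
| $\rho$ | $\rho-1$ | $\{0,2,4,\dots,m-1\}$ |

**Proposition 2:** Let $(\sigma,d)$ occur in Table 2, and let $I$ be a divisible zero set containing $1$, $\sigma+1$ and $d$.

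(i) Every element of $I$ of binary weight $2$ lies in $\langle\sigma+1\rangle$.

(ii) If $\sigma=2$, then $I$ does not contain both $13$ and some $\eta_\nu$.

(iii) If $\sigma=\rho$, then $I$ does not contain both $(\rho+1)^2$ and $\rho-1$.

These give the main results.

**Theorem 1:** Let $m\ge9$ be odd, let $\sigma=2^r$ with $\gcd(r,m)=1$, and let $I$ be a zero set containing $1$ and $\sigma+1$. All weights of $\mathcal C_I^\perp$ are divisible by $2^{(m-1)/2}$ if and only if one of the following holds:

(a) $I\subseteq Q$;

(b) $\sigma=2^{\pm1}$ and $3I\subseteq Q$;

(c) $\sigma=2^{\pm1}$ and $I=\langle1,3,13\rangle$;

(d) $\sigma=\rho^{\pm1}$, and $I$ is $\langle1,\rho+1,(\rho+1)^2\rangle$ or $\langle1,\rho+1,\rho-1\rangle$.

**Proof:** A sum of $\kappa$ elements of $Q$ has binary weight at most $2\kappa$. It can therefore be $0$ only if $\kappa\ge(m+1)/2$. By (1), the sets in (a) and (b) are divisible. The two sets in (d) differ by the multiplier $\rho-1$, so the sets in (c) and (d) are divisible by Lemma 2.

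Conversely, let $I$ be divisible and $I\not\subseteq Q$. By Proposition 1 we may take $\sigma\in\{2,\rho\}$. The four residues $2^{\pm1},\rho^{\pm1}$ are distinct, so every element of $I\setminus Q$ is conjugate to an exponent listed in Table 2 for this same $\sigma$. By Proposition 2(i), $I\cap Q=\langle1,\sigma+1\rangle$.

If $\sigma=\rho$, Proposition 2(iii) gives (d). If $\sigma=2$, Proposition 2(ii) shows that either (c) holds or $I$ is generated by $1$, $3$ and some of the $\eta_\nu$. In the latter case $3I$ is generated by $3$, $9$ and residues $2^\nu+1$, which gives (b). ∎

**Theorem 2:** Let $m\ge9$ be odd, $\gcd(r,m)=1$ and $d\in\mathbb Z_n$. The code $\mathcal C_{1,2^r+1,d}$ is BCH-like and not quadratic if and only if it is one of
$$\mathcal C_{1,3,13},\qquad \mathcal C_{1,\rho+1,(\rho+1)^2},\qquad \mathcal C_{1,\rho+1,\rho-1}.$$
The last two are equivalent under the multiplier $\rho-1$.

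**Proof:** A BCH-like code has a divisible zero set, and cases (a) and (b) of Theorem 1 give quadratic codes. This proves necessity.

The three codes are BCH-like by Lemma 2. It remains to show that the first two are not quadratic. Take $\sigma=2$ for the first and $\sigma=\rho$ for the second, and suppose that a unit $e$ maps the zero set into $Q$. Then $w(e)\le2$.

We cannot have $w(e)=1$, because $13$ and $(\rho+1)^2$ have weight $3$. So we may assume $e=1+\sigma^j$ with $j\not\equiv0\pmod m$. Now $e(\sigma+1)$ has weight $4$ unless $j\equiv\pm1$, and hence $e\in\langle\sigma+1\rangle$. This is impossible, since $w(3\cdot13)=4$ and $w((\rho+1)^2)=3$. ∎

**Remark 1:** The bound $m\ge9$ is sharp for these statements. For $m=7$ the code $\mathcal C_{1,5,11}$ is BCH-like [11], and its zero set is not listed in Theorem 1. It is, however, the image of $\mathcal C_{1,3,13}$ under a multiplier.

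## 3 Divisibility with One Further Zero

For $S\subseteq\mathbb Z_m$ put $[S]=\sum_{i\in S}\sigma^i\in\mathbb Z_n$. The powers of $\sigma$ are the powers of $2$ in a different order. Hence every $y\in\mathbb Z_n$ equals $[S]$ for a unique nonempty set $S$, which we call the *support* of $y$. The support of $0$ is $\mathbb Z_m$. Multiplying $y$ by $\sigma$ translates its support by $1$.

Define $h$ by $\sigma^h=2$ and $1\le h\le m-1$. The support of a sum is computed with the carry rule
$$\sigma^i+\sigma^i=\sigma^{i+h}.\tag{2}$$

The *gaps* of $S=\{s_1<\dots<s_w\}\subseteq\{0,\dots,m-1\}$ are
$$s_2-s_1,\ \dots,\ s_w-s_{w-1},\ s_1+m-s_w.$$
They add up to $m$, so the number of odd gaps is odd. An *alternating chain of length $L$* in $S$ is a sequence of integers $i_1<\dots<i_L<i_1+m$ that alternate in parity and whose residues modulo $m$ lie in $S$.

**Lemma 3:** Let $I$ be a divisible zero set containing $1$ and $\sigma+1$, and let $y$ be a sum of $\kappa\ge1$ elements of $I$. Then the support of $y$ has at most $2\kappa-1$ odd gaps. In particular, it contains no alternating chain of length $2\kappa+1$.

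**Proof:** Let $S$ be the support of $y$, and let $A$ be its number of odd gaps. We have $-y=[\mathbb Z_m\setminus S]$. A gap of size $g$ contains $g-1$ consecutive positions outside $S$. Their contribution to $-y$ is a sum of $\lfloor g/2\rfloor$ terms of the form $\sigma^i(1+\sigma)$ or $\sigma^i$, all of which lie in $I$.

Hence $-y$ is a sum of $(m-A)/2$ elements of $I$. By (1),
$$\kappa+\frac{m-A}{2}\ge\frac{m+1}{2},$$
that is, $A\le2\kappa-1$.

An alternating chain of length $2\kappa+1$ cuts $\mathbb Z_m$ into $2\kappa+1$ arcs of odd length, the last one being odd because $m$ is odd. Each such arc contains an odd gap of $S$. This proves the second statement. ∎

For the rest of this section, $I=\langle1,\sigma+1,d\rangle$ is divisible, $w(d)\ge3$, and $S$ is the support of $d$. If $c$ is a sum of $\kappa$ powers of $2$, then $cd$ is a sum of $\kappa$ elements of $I$. Thus an alternating chain of length $5$ in the support of $(1+\sigma^j)d$ is always a contradiction.

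**Lemma 4:** After multiplying $d$ by a power of $2$, we have
$$S=\{0,m-1\}\cup S',\qquad S'\subseteq\{2,4,\dots,m-3\},\tag{3}$$
and $S'$ contains $2$ or $m-3$.

**Proof:** By Lemma 3 with $\kappa=1$, the set $S$ has exactly one odd gap. Translate $S$ so that this gap ends at $0$. Then $0\in S\subseteq\{0,2,\dots,m-1\}$.

Suppose that $m-1\notin S$. Then $S$ and $S+1$ are disjoint, so their union is the support of $(1+\sigma)d$. For $s_1<s_2<s_3$ in $S$, it contains the chain $s_1,s_1+1,s_2,s_2+1,s_3$. This contradiction proves (3), and $S'\ne\emptyset$ because $w(d)\ge3$.

Suppose that $2,m-3\notin S$. Then $S+3$ consists of $2$ and some odd positions, so it is disjoint from $S$. For $s\in S'$, the support of $(1+\sigma^3)d$ contains the chain $0,3,s,s+3,m-1$. This is again a contradiction. ∎

Replacing $(\sigma,d)$ by $(\sigma^{-1},\sigma d)$ changes $S$ to $\{m-1-s:s\in S\}$ and $h$ to $m-h$. We call this operation *reflection*. It preserves the conclusion of Lemma 4.

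**Lemma 5:** Proposition 1 holds if $w(d)=3$.

**Proof:** By Lemma 4 and reflection, we may assume $S=\{m-1,0,2\}$. Multiplying by $\sigma$, we may then take $d=1+\sigma+\sigma^3$. Table 3 is computed with (2). Each row contradicts Lemma 3, with $\kappa=2$ in the first two rows and $\kappa=3$ in the last two.

**Table 3: Multiples of $d=1+\sigma+\sigma^3$**

| $h$ | $c$ | Support of $cd$ | Alternating chain |
|---|---|---|---|
| odd, $3\le h\le m-4$ | $1+\sigma^2$ | $\{0,1,2,5,h+3\}$ | $0,1,2,5,h+3$ |
| $2$ | $1+\sigma^3$ | $\{0,1,4,5,6\}$ | $0,1,4,5,6$ |
| $4$ | $1+\sigma^2+\sigma^3$ | $\{0,1,\dots,7\}$ | $0,1,\dots,6$ |
| even, $6\le h\le m-3$ | $1+\sigma+\sigma^{h-1}$ | $\{0,2,3,4,h-1,h,h+1,h+2\}$ | $2,3,4,h-1,h,h+1,h+2$ |

Three values of $h$ remain.

- If $h=1$, then $\sigma=2$ and $d=11=\eta_5$.
- If $h=m-1$, then $\sigma^{-1}=2$ and $8d=13$.
- If $h=m-2$, then $\sigma^{-1}=\rho$ and $\rho^3d=\rho^3+\rho^2+1=(\rho+1)^2$. ∎

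**Lemma 6:** Proposition 1 holds if $\sigma=2^{\pm1}$.

**Proof:** Take $\sigma=2$ and translate (3) by $1$. The support of $d$ then consists of $0$, $1$ and some odd integers in $[3,m-2]$. Let $\nu$ be the least odd integer $\ge3$ that is not among these, so that $\nu\le m$. Then
$$d=\frac{2^\nu+1}{3}+\sum_{s\in E}2^s,$$
where $E$ is a set of odd integers in $[\nu+2,m-2]$. If $E=\emptyset$, then $\nu\ge5$ and $d=\eta_\nu$.

Let $E\ne\emptyset$. We have
$$3d=1+2^\nu+\sum_{s\in E}(2^s+2^{s+1}).$$
Two elements $s<s'$ of $E$ would give the chain $0,s,s+1,s',s'+1$ in the support of $3d$. Hence $E=\{s\}$.

If $s\le m-4$, then $9d$ has support $\{0,1,\nu,\nu+1,s,s+3\}$. This contains the chain $0,\nu,\nu+1,s,s+3$, so we must have $s=m-2$.

If $\nu\ge5$, then
$$33d=19+11\cdot2^\nu+2^{m-2}$$
has support $\{0,1,4,\nu,\nu+1,\nu+3,m-2\}$. These seven positions are distinct, since $5\le\nu\le m-4$, and they contain the chain $0,1,4,\nu,\nu+1$. Therefore $\nu=3$, and $4d=4(3+2^{m-2})=13$. ∎

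By Lemmas 4–6 and reflection, we may assume from now on that (3) holds and that
$$w(d)\ge4,\qquad h\text{ is even},\qquad 2\le h\le m-3.$$
Put $k=m-h$, an odd integer with $k\ge3$. A carry from a position $s<k$ goes to $s+h$, and a carry from a position $s>k$ goes to $s-k$.

**Lemma 7:** If $s\in S'$ and $s>k$, then no element of $S$ lies strictly between $s-k$ and $s$.

**Proof:** Suppose otherwise, and put $p=s-k$ and $w=w(d)$. The position $p$ is odd, so $p\notin S$. By (2) we have $\sigma^p=2\sigma^s$, and hence
$$-d=[\mathbb Z_m\setminus(S\cup\{p\})]+\sigma^s+\sigma^s.\tag{4}$$

The complement of $S$ in $\{0,\dots,m-1\}$ consists of $w-1$ intervals. Each has odd length and odd endpoints. By assumption, the interval containing $p$ is not one of the two intervals next to $s$. Deleting $p$ splits it into two intervals of even length, possibly empty. Attach one copy of $s$ to each of the two intervals next to $s$, so that their lengths become even too.

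The $m-w+1$ terms of (4) are now arranged in intervals, exactly $w-4$ of which have odd length. Pairing adjacent terms as in Lemma 3, we write $-d$ as a sum of
$$\frac{(m-w+1)+(w-4)}{2}=\frac{m-3}{2}$$
elements of $I$. Adding $d$ gives a sum of $(m-1)/2$ elements of $I$ equal to $0$, contrary to (1). ∎

**Lemma 8:** Let $l\ge0$. Suppose that $h,2h,\dots,lh\in S'$, that $(l+1)h\le m-3$, and that $(l+1)h\notin S'$. Then $S'$ has at most one element other than $h,2h,\dots,lh$.

**Proof:** The sets $S$ and $S+1$ meet only in $0$. Hence
$$(1+\sigma)d=[T]+\sigma^h,\qquad T=\{1,m-1\}\cup S'\cup(S'+1).$$
Adding $\sigma^h$ removes $h,\dots,lh$ from $T$ and inserts $(l+1)h$. Two further elements $s<s'$ of $S'$ would leave the chain $s,s+1,s',s'+1,m-1$ in the support. ∎

**Proof of Proposition 1:** Since $|S'|\ge2$, Lemma 8 with $l=0$ shows that $h\in S'$. We argue separately according as $h>k$ or $h<k$.

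**(1) Suppose that $h>k$.** An element $s>h$ of $S'$ would satisfy $s>k$ and $s-k<h<s$, contrary to Lemma 7. So $h$ is the largest element of $S'$.

*Case $k\ge5$.* Here $h\le m-5$, so $m-3\notin S$, and $2\in S$ by Lemma 4. The sets $S$ and $S+3$ meet only in $2$. The carry from $2$ goes to $h+2\le m-3$, which lies in neither set. Hence the support of $(1+\sigma^3)d$ contains the chain $0,3,h,h+3,m-1$, a contradiction.

*Case $k=3$.* Here $h=m-3\in S$. By Lemma 7, $s-2\notin S$ for every $s\in S'$ with $s\ge4$. Thus $S$ and $S+2$ meet in $m-1$, possibly in $2$, and nowhere else. The only odd position in $S\cup(S+2)$ is $1$.

- If $2\notin S$, the only carry goes from $m-1$ to $m-4$. The support of $(1+\sigma^2)d$ then contains the chain $0,1,2,m-4,m-3$.
- If $2\in S$, a carry goes from $2$ to $m-1$, which then holds three terms. One stays, and one carry goes to $m-4$. Since $4\in S+2$ and $4\notin S$, the support contains the chain $0,1,4,m-4,m-3$.

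Both are contradictions.

**(2) Suppose that $h<k$.** We first note that
$$s\in S'\ \text{ and }\ s-h\in S\quad\Longrightarrow\quad s+h\le m-1.\tag{5}$$
Indeed, otherwise $s>k$ and $s-k<s-h<s$, contrary to Lemma 7.

Let $l\ge1$ be maximal with $h,2h,\dots,lh\in S'$. By (5), we have $(l+1)h\le m-1$. Together with Lemma 8, this leaves two possibilities:

- (A) $(l+1)h\le m-3$, $(l+1)h\notin S$, and $S'=\{h,\dots,lh\}\cup E$ with $|E|\le1$;
- (B) $(l+1)h=m-1$.

*Case $h\ge4$.* We have $m-3>k$ and $(m-3)-k<h<m-3$. So $m-3\notin S$ by Lemma 7, and $2\in S$ by Lemma 4. The sets $S$ and $S+3$ meet only in $2$. The resulting carry passes through $2+h,2+2h,\dots$ until it reaches a free position. We show that it leaves $0$, $h$, $m-1$ and all odd positions untouched.

In case (A), $E=\{2\}$. Also $h+2<m-1$, because $h<m/2$, and $h+2$ is not a multiple of $h$. So $h+2\notin S$, and the carry stops there.

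In case (B), none of the integers $2+jh$ is a multiple of $h$, so none equals $m-1$. By (5), the carry never passes beyond $m-1$. It therefore visits only even positions that are not multiples of $h$.

In both cases, since $h\le(m-1)/2\le m-5$, the support of $(1+\sigma^3)d$ contains the chain $0,3,h,h+3,m-1$. This is a contradiction.

*Case $h=2$.* Now $\sigma=\rho$. In case (A),
$$S=\{0,2,\dots,2l\}\cup E\cup\{m-1\},\qquad 2l+2\le m-3,\qquad 2l+2\notin S.$$
The set $S+3$ contains $2$ and the odd positions $3,5,\dots,2l+3$.

- If $E\ne\{m-3\}$, the sets $S$ and $S+3$ meet only in $2$. The carries remove $2,4,\dots,2l$ and insert $2l+2$. The support of $(1+\sigma^3)d$ then contains the chain $0,3,2l+2,2l+3,m-1$.
- If $E=\{m-3\}$, the two sets meet in $0$ and $2$. The carry from $0$ makes three terms at $2$. One stays, and the next carry again ends at $2l+2$. The support contains the chain $2,3,2l+2,2l+3,m-1$.

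Thus (A) is impossible. In case (B), $S=\{0,2,\dots,m-1\}$, and
$$d=\sum_{i=0}^{(m-1)/2}2^i=\rho-1.$$
This is the last row of Table 2. ∎

## 4 Divisibility with Several Further Zeros

**Proof of Proposition 2:** In each case we exhibit a sum of two elements of $I$ whose support contains an alternating chain of length $5$. This contradicts Lemma 3.

(i) The support of an element of binary weight $2$ has one even gap $j$. If the element is not in $\langle\sigma+1\rangle$, then $2\le j\le m-3$, and $I$ contains $\sigma^i(1+\sigma^j)$ for every $i$. Add to $d$ the element whose support is shown in Table 4. In each row the two supports are disjoint, so no carry occurs.

**Table 4: Adding a second quadratic exponent**

| $d$ | Support of the added element | Alternating chain |
|---|---|---|
| $\eta_\nu$ | $\{2,\,j+2\}$ | $0,1,2,3,j+2$ |
| $13$ or $(\rho+1)^2$ | $\{1-j,\,1\}$ | $1-j,0,1,2,3$ |
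| $\rho-1$ | $\{1,\,j+1\}$ | $0,1,2,j+1,j+2$ |

(ii) Consider $\eta_\nu+2^{\nu-3}\cdot13$. The second term has support $\{\nu-3,\nu-1,\nu\}$.

If $\nu\le m-2$, no carry occurs, and the support of the sum contains the chain $0,1,\nu-3,\nu-2,\nu-1$.

If $\nu=m$, the two supports meet in $0$. The carries remove $0$ and $1$ and insert $2$. The support of the sum then contains the chain $2,3,m-3,m-2,m-1$.

(iii) Consider $(\rho-1)+\rho^{m-4}(\rho+1)^2$. The second term has support $\{m-4,m-2,m-1\}$, which meets the support of $\rho-1$ only in $m-1$. Since $h=2$, the carry goes to the free position $1$. The support of the sum contains the chain $0,1,2,m-4,m-3$. ∎

## 5 Concluding Remarks

For odd $m\ge9$, Theorem 1 lists all cyclic codes with a Gold pair of zeros whose dual weights are divisible by $2^{(m-1)/2}$. By Theorem 2, the codes of [2] and [11] are the only non-quadratic BCH-like codes among them, up to a multiplier. Thus the construction proposed in [11], with a Gold function and an arbitrary power function, yields no further BCH-like code outside the theory of quadratic forms.

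This falls short of a classification of all BCH-like cyclic codes in two respects.

First, we have not decided which of the quadratic codes $\mathcal C_{1,\sigma+1,\sigma^j+1}$ and $\mathcal C_{3,9,2^\nu+1}$ in cases (a) and (b) have minimum distance $7$. All of them have divisible zero sets, so McEliece's theorem cannot separate them. For the first family this question was raised by Herbert and Sarkar [4], who determined the triple-error-correcting members for $m<20$.

Second, Lemma 3 needs two zeros whose ratio is a Gold exponent. It does not apply to general members of the third family in Table 1, where the ratio of the first two zeros is a Kasami–Welch exponent. An analogue of Lemma 3 for Kasami–Welch pairs would extend the classification to a class containing every known example.
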